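\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large \bf Evaporating Firewalls without Tuning the Microstate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Van Raamsdonk has proposed that the firewall of a large AdS black hole can evaporate: when the dual CFT is weakly coupled to a second copy, a finely tuned microstate may evolve to the thermofield double. In this note we remove the tuning of the microstate. We model a generic weak interaction as a fixed wire plus an arbitrarily small random matrix term, and allow this term to be changed once. Assuming only coarse thermodynamic properties, we prove that every microstate with the right coarse energy distribution then reaches the thermofield double, with fidelity tending to one at large $N$ and weak coupling. The same two interactions work for all these microstates. Only the two waiting times, which are recurrence times, depend on the state. The change of interaction is necessary. With a single generic interaction, the best fidelity over all times and all initial product states tends to $\pi^2/16$, so the original recurrence argument fails in this model.
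\end{abstract}

\section{Introduction}

Whether a typical black hole has a smooth horizon \cite{AMPS,MP} is still an open question \cite{SY}. One of the few states for which the answer is agreed upon is the thermofield double of two holographic CFTs,
\begin{equation}\label{TFD}
|T\rangle = Z^{-1/2}\sum_i e^{-\beta E_i/2}\,|E_i\rangle\otimes|E_i\rangle ,
\end{equation}
which is dual to the eternal black hole \cite{Mal}. Building on \cite{MS}, Van Raamsdonk \cite{VR} used this state to argue that evaporation can remove a firewall. One CFT starts in a black hole microstate $|\psi_0\rangle$, the other starts in its vacuum, and a weak ``wire'' carries Hawking radiation between them. If the pair is in the state (\ref{TFD}) when the wire is cut, a late infalling observer finds a smooth horizon. To show that a suitable $|\psi_0\rangle$ exists for a generic wire, \cite{VR} evolves (\ref{TFD}) backwards and argues that it becomes nearly a product state after a recurrence time. This leaves open what can be done with a microstate that we do not get to choose.

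Later work has shown how to approximate (\ref{TFD}) by the ground state of a specially designed coupling \cite{MQ,CFHL,KLSS}, which can be reached by discarding energy and entropy into a cold bath \cite{MM}. Here we stay with the closed system of \cite{VR}. There is no bath, and the interaction is designed for neither the initial nor the final state.

Our main result, stated in section 2, is that the choice of microstate becomes irrelevant if one generic wire is followed by a second. Any microstate whose coarse energy distribution matches that of (\ref{TFD}) can then be brought to (\ref{TFD}) by choosing the two durations. We also show that two wires is the minimum. With one wire the fidelity never exceeds $\pi^2/16\approx 0.62$, up to a vanishing error, however the initial state is tuned, and all matching microstates attain this value.

The number $\pi^2/16$ was found by Deutsch, \v{S}afr\'anek and Aguirre \cite{DSA}, as the largest probability with which a random complex state ever occupies a small subspace. Our one-wire bound extends this to the non-random state (\ref{TFD}) and to all weakly entangled states at once. To our knowledge, it was not known that a single change of Hamiltonian raises the optimum to one.

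The reason that it does is geometrical. The long-time orbit of a state under a generic Hamiltonian fills a torus. In section 3 we show that two such tori, belonging to independent random eigenbases, almost intersect. In section 4 we show that a weak wire supplies enough randomness to apply this, and complete the proof. Section 5 discusses limitations and related work.

\section{Evaporating through a generic wire}

Consider a sequence of CFTs on $S^d$ with discrete spectrum and vacuum energy zero. We take a large $N$ limit in which the black hole entropy $S$ tends to infinity. Let $H_0$ be the Hamiltonian of two decoupled copies. As in \cite{VR}, we join them by a Hermitian wire,
\[
\bar H = H_0+V,\qquad V=\sum_a g_a\,{\cal O}_a\otimes{\cal O}'_a,\qquad \|{\cal O}_a\|,\|{\cal O}'_a\|\le 1,\qquad \sum_a|g_a|\le g .
\]
The choice $V=0$ is allowed.

To say what ``generic'' means, we follow Deutsch \cite{Deutsch} and add a small random matrix connecting states of nearby energy. Let $P_j$ be the spectral projector of $\bar H$ onto the \emph{shell} $[jw,(j+1)w)$, and let $D_j$ be its rank. Let $G$ act on each shell as an independent Hermitian matrix with density proportional to $\exp(-D_j\tr\, G^2/2)$. On a given shell, $\|G\|\le3$ except with probability exponentially small in $D_j$. We draw two independent samples and set
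\[
H_1=\bar H+\lambda G_1,\qquad H_2=\bar H+\lambda G_2 .
\]
The parameters $g\ge 0$ and $w,\lambda>0$ are arbitrary, and are held fixed as $S\to\infty$. The best amplitudes for reaching $T$ from a two-CFT state $\psi$ are
\[
A_1(\psi,T)=\sup_{t\ge0}\big|\langle T|e^{-iH_1t}|\psi\rangle\big|,\qquad
A_2(\psi,T)=\sup_{t_1,t_2\ge0}\big|\langle T|e^{-iH_2t_2}e^{-iH_1t_1}|\psi\rangle\big| .
\]
The weight of each shell is conserved, so no number of such wires can give an amplitude larger than
\[
\cB(\psi)=\sum_j\|P_j\psi\|\,\|P_jT\| .
\]

\subsection{Thermodynamic assumptions}

We use only two properties of the theory and of the unit vector $T$.

\medskip\noindent
{\bf (i) Counting.} A set $J$ of $e^{o(S)}$ shells carries all but $o(1)$ of the weight of $T$. Let $k$ be the number of single-CFT states with energy at most $E_*$, where $E_*$ exceeds the energies in $J$ by an amount tending to infinity. For some fixed $\alpha>0$, we have $D_j\ge e^{\alpha S}k$ for all $j\in J$, and every Schmidt coefficient of $T$ is at most $e^{-\alpha S}$.

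\medskip\noindent
{\bf (ii) Smoothness.} There are fixed probability measures $\nu$ and $\mu=f^2\nu$ on $[0,w]$, where $\nu$ has a positive density and $f$ is smooth and positive, with the following property. Divide each shell into $L$ equal \emph{bins} $b$, with spectral projectors $P_{jb}$, and define
\[
\zeta_L(\phi)^2=\sum_{j\in J}\sum_b\Big(\|P_{jb}\phi\|-\sqrt{\mu(b)}\,\|P_j\phi\|\Big)^2 .
\]
Then for each fixed $L$, $\zeta_L(T)\to0$, and $\tr P_{jb}/D_j\to\nu(b)$ uniformly in $j\in J$.

\medskip
Thus $\nu$ is the density of states within a shell, $\mu$ is the energy distribution of $T$ within a shell, and $\zeta_L(\phi)$ measures how far the energy distribution of $\phi$ is from having this shape.

For $V=0$ these assumptions are ordinary black hole thermodynamics. At high energy the entropy of one CFT is $s(E)\propto E^{d/(d+1)}$. The total energy of (\ref{TFD}) has mean $E$ and width of order $\sqrt S$, so we take $J$ to be the shells within $S^{2/3}$ of $E$. Up to $o(S)$,
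\[
\log k=s(E),\qquad \log D_j=2s(E/2)=2^{1/(d+1)}s(E).
\]
The largest Schmidt coefficient is $Z^{-1/2}$, and $\log Z$ is of order $S$. Finally, $d\nu\propto e^{\beta x}dx$ and $\mu$ is uniform. For $V\neq0$ we are assuming in addition that the fixed wire does not spoil these coarse properties.

Extend $f$ to the real line as a constant plus a smooth function of compact support. Fourier transformation and the bound $\|e^{itX}-e^{itY}\|\le|t|\,\|X-Y\|$ give a constant $\ell$ such that
\begin{equation}\label{ell}
\|f(X)-f(Y)\|\le\ell\,\|X-Y\|
\end{equation}
for all Hermitian $X,Y$. If $f$ is constant, then $\ell=0$.

\subsection{The result}

\begin{theorem}
Assume (i) and (ii). Fix $\epsilon>0$ and any sufficiently large $L$, depending on $\epsilon,\lambda,w,f$ but not on $S$. With probability at least $1-e^{-\alpha S/2+o(S)}$ over $G_1,G_2$, the following hold simultaneously for all unit vectors $\psi$ of Schmidt rank at most $e^{\alpha S/2}$:
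\begin{align}
(1-72\ell^2\lambda^2)\,\cB(\psi)-\zeta_L(\psi)-\epsilon\;&\le\; A_2(\psi,T)\;\le\;\cB(\psi),\label{two}\\
\frac{\pi}{4}\,\cB(\psi)-\zeta_L(\psi)-\epsilon\;&\le\; A_1(\psi,T)\;\le\;\frac{\pi}{4}\,\cB(\psi)+\epsilon .\label{one}
\end{align}
\end{theorem}

Call $\psi=\psi_0\otimes|0\rangle$ \emph{matched} if its distribution over the bins agrees with that of $T$ up to $o(1)$ in total variation. Then $\cB\to1$ and $\zeta_L\to0$. Taking $S\to\infty$ and then $\epsilon,\lambda\to0$, we find
\[
A_2^2\to1,\qquad A_1^2\to\frac{\pi^2}{16}
\]
uniformly over matched microstates. Matching places no restriction on the state within a bin. For $V=0$ we may take $\psi_0\propto\sum_{j\in J,\,b}\|P_{jb}T\|\,\chi_{jb}$, where $\chi_{jb}$ is \emph{any} unit vector of the first CFT with energy in the corresponding bin. In particular, typical states of the ensemble with this energy distribution are matched.

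For the bulk interpretation we rely on the argument of \cite{VR} that the horizon is smooth if the CFTs are decoupled in the state $T$. Suppose that smoothness is tested by an ordinary quantum measurement which $T$ passes with certainty. The operator for passing then dominates $|T\rangle\langle T|$, so after two suitably timed wires any matched microstate passes with probability tending to one. Even without this supposition, we can evolve $T$ backwards. Every matched microstate then lies at vanishing distance from a state that evolves to exactly (\ref{TFD}).

The upper bound in (\ref{one}) shows that with one wire the thermofield double never disentangles. For any state, the sum of the $r$ largest squared Schmidt coefficients is its best fidelity with a state of Schmidt rank $r$, and each remaining squared coefficient is at most $1/r$. Taking $r=\lfloor e^{\alpha S/2}\rfloor$ gives
\[
S_{\rm ent}\big(e^{iH_1t}T\big)\ge\big(1-(\pi/4+\epsilon)^2\big)\log r\qquad\text{for all }t\ge0 .
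\]
The entanglement stays of order $S$ forever. The recurrence invoked in \cite{VR} therefore does not occur for these interactions.

\section{Why two wires are enough}

On any finite set of shells, the eigenvalues of $H_s$ have a joint density, so they are almost surely linearly independent over the rationals. By Kronecker's theorem, $e^{-iH_st}$ comes arbitrarily close there to every element of the group $\TT_s$ of unitaries that are diagonal in the eigenbasis of $H_s$. Since the phase of each shell can be adjusted separately,
\begin{equation}\label{add}
A_s(\psi,T)=\sum_jA_s(P_j\psi,P_jT).
\end{equation}
For unit vectors in a single shell $\CC^D$, with $u_n$ the eigenvectors of $H_1$,
\begin{equation}\label{tori}
A_1=\sum_n|\langle u_n|\psi\rangle|\,|\langle u_n|T\rangle|,\qquad
A_2=1-\tfrac12\Delta(\psi,T)^2,\qquad \Delta(x,y)\equiv\dist(\TT_1x,\TT_2y).
\end{equation}
Both $A_1$ and $\Delta$ are 1-Lipschitz in each vector.

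In projective space, each torus in (\ref{tori}) has exactly half the total dimension, so counting parameters does not decide whether they meet. The following lemma does, up to a small distance. It needs the bases to be random only within blocks of bounded size.

\begin{lemma}\label{meet}
Let $0<\eta\le1/2$ and let $m\ge m_0(\eta)$. For $s=1,2$, fix any orthogonal decomposition of $\CC^D$ into blocks of dimension $m$ and a remainder of dimension at most $\eta D/4$. Define $\TT_s$ by an independent Haar-random basis in each block, and any basis of the remainder. With probability at least $1-e^{-\eta D}$,
\[
\E_{x,y}\,\Delta(x,y)\le8\sqrt\eta ,
\]
where $x,y$ are independent complex Gaussian vectors with covariance $1/D$.
\end{lemma}

The two decompositions need not be related. The idea of the proof is to construct a pair $x,y$ whose tori are close by design, and to show by a second moment estimate that this pair is nearly independent. Combining a second moment with concentration of measure is a familiar strategy for random graphs \cite{Frieze}.

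In this section we rescale the vectors to have the standard Gaussian law $\gamma$, with $\E|z_n|^2=1$. We define $\rho$ and $a_0\in(0,1)$ by
\[
\rho=1-\eta,\qquad 1-a_0^2=e^{-4}(1-\rho^2)^2 .
\]

\subsection{Overlaps within one torus}

For $z\in\CC^m$, let $z^\theta$ have components $e^{i\theta_n}z_n$, with independent uniform phases. Put
\[
X_n=|z_n|^2,\qquad \sigma=\frac{\|z\|^2}{m},\qquad q=\frac{\langle z|z^\theta\rangle}{\|z\|^2}.
\]
Let $\Omega$ be the set of $z$ for which $|\sigma-1|\le\eta$ and
\begin{equation}\label{good}
\PP_\theta(|q|\ge a)\le e^{\eta m}(1-a^2)^{m/2}\qquad\text{for all }0\le a\le a_0 .
\end{equation}
This set is invariant under changes of phase. We claim that $\gamma(\Omega)\to1$ as $m\to\infty$.

The $X_n$ are independent exponential variables of mean one. Define $\Lambda(s)=\E\log I_0(sX)$, where $I_0$ is the modified Bessel function. The ratio $h=I_1/I_0$ satisfies $h'(v)=1-h/v-h^2$, so
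\[
\frac{d}{dX}\big[Xh(sX)\big]=sX\big(1-h(sX)^2\big).
\]
Integrating by parts against $e^{-X}$, and then using Cauchy--Schwarz with $\E X=1$, we get
\[
\Lambda'(s)=\E[Xh(sX)]=s\big(1-\E[Xh(sX)^2]\big)\le s\big(1-\Lambda'(s)^2\big).
\]
Define $a\in[0,1)$ by $s=a/(1-a^2)$. The inequality says that $\Lambda'(s)\le a$. But $a$ is the derivative with respect to $s$ of $sa+\frac12\log(1-a^2)$, and both functions vanish at $s=0$. Hence
\begin{equation}\label{key}
\Lambda(s)-sa\le\tfrac12\log(1-a^2).
\end{equation}

Averaging over a common rotation of all phases shows that $\E_\theta I_0(sm\sigma|q|)=\prod_nI_0(sX_n)$. By Markov's inequality,
\[
\frac1m\log\PP_\theta(|q|\ge a)\le\frac1m\sum_n\log I_0(sX_n)-\frac1m\log I_0(sm\sigma a).
\]
Since $\log I_0(v)=v+O(\log(2+v))$, the law of large numbers makes the right side converge in probability to $\Lambda(s)-sa$. The convergence is uniform for $a\le a_0$, because $\log I_0(sX)$ is $X$-Lipschitz in $s$. Together with (\ref{key}), this proves the claim.

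\subsection{A second moment bound for one block}

For a basis $W\in U(m)$, consider the following random operation on a vector. If the vector is in $W\Omega$, randomize its phases in the basis $W$. Otherwise, replace it by a fresh sample of $\gamma$ conditioned to lie outside $W\Omega$. The corresponding operator $R_W$ on $L^2(\gamma)$ is a conditional expectation, and hence an orthogonal projector. Let $\bar R$ be its average over Haar-random $W$.

We also need the operation $z\to\rho z+\sqrt{1-\rho^2}\,\xi$, with $\xi$ an independent sample of $\gamma$. It defines a positive trace-class operator $\cN$ on $L^2(\gamma)$, with the Mehler kernel
\[
n(z,z')=(1-\rho^2)^{-m}\exp\frac{2\rho\,\re\langle z|z'\rangle-\rho^2\|z\|^2-\rho^2\|z'\|^2}{1-\rho^2}.
\]
Its square root is the same operation with parameter $\sqrt\rho$, and we call that kernel $n_{1/2}$. We will show that for large $m$ the Hilbert--Schmidt norm obeys
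\begin{equation}\label{HS}
\|\cN^{1/2}\bar R\,\cN^{1/2}\|_2\le e^{3\eta m}.
\end{equation}

The resampling part of $R_W$ is a projector of rank one, so it contributes at most 1 to this norm. The other part contributes the kernel
\[
(x,y)\mapsto\E_{z,\theta}\,1_\Omega(z)\,\E_W\,n_{1/2}(x,Wz)\,n_{1/2}(y,Wz^\theta).
\]
Taking the $L^2$ norm inside the average over $z,\theta$ gives
\begin{equation}\label{mink}
\|\cN^{1/2}\bar R\,\cN^{1/2}\|_2\le1+\E_{z,\theta}\,1_\Omega\sqrt M,\qquad M=\E_W\,n(z,Wz)\,n(z^\theta,Wz^\theta).
\end{equation}

The expression $M$ is unchanged by a $U(2)$ mixing of $z$ and $z^\theta$. We may thus replace them by orthogonal vectors with squared norms $m\sigma_1$ and $m\sigma_2$, where $\sigma_{1,2}=\sigma(1\pm|q|)$. Then
\[
M=(1-\rho^2)^{-2m}\,\E_W\exp\sum_{i=1}^2\frac{2\rho m\sigma_i(\re W_{ii}-\rho)}{1-\rho^2}.
\]
Using $\re W_{ii}\le1$ and $\sigma\le2$ gives the crude bound $M\le(1-a_0^2)^{-m}$.

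For a sharper bound, recall that a coordinate of a uniform unit vector in $\CC^p$ has density $(p-1)(1-|\omega|^2)^{p-2}/\pi$ on the unit disc. The entry $W_{11}$ is such a coordinate with $p=m$. Given the first column of $W$, the entry $W_{22}$ is such a coordinate with $p=m-1$, times a factor of modulus at most one. That factor can only decrease the exponential moment, since the distribution is symmetric. So $M$ is at most the product over $i=1,2$ of
\[
m(1-\rho^2)^{-m}\max_{0\le t\le1}\,(1-t^2)^{m-3}\exp\frac{2\rho m\sigma_i(t-\rho)}{1-\rho^2}.
\]
Put $v=\sigma_i(1-t^2)/(1-\rho^2)$. We have
\[
\frac{2\rho\sigma_i(t-\rho)}{1-\rho^2}=\sigma_i-v-\frac{\sigma_i(t-\rho)^2}{1-\rho^2}\le\sigma_i-v,
\qquad v^{m-3}e^{-mv}\le e^{3-m}.
\]
Each factor is therefore at most $m\,[e\sigma_i/(1-\rho^2)]^3\,e^{m(\sigma_i-1-\log\sigma_i)}$. On $\Omega$ we have $\sigma-1-\log\sigma\le\eta$, so $M\le c_\eta^2m^2e^{2\eta m}(1-|q|^2)^{-m}$ for a constant $c_\eta\ge1$. Combining the two bounds,
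\[
\sqrt M\le c_\eta\,m\,e^{\eta m}\,Y,\qquad Y=\big(1-\min(|q|,a_0)^2\big)^{-m/2}.
\]

Condition (\ref{good}) says that $\PP_\theta(Y\ge v)\le e^{\eta m}/v$ throughout the range of $Y$. Integrating over $v$ gives $\E_\theta Y\le1+e^{\eta m}\log Y_{\max}$, and $\log Y_{\max}=O(m)$. The right side of (\ref{mink}) is thus $O(m^2e^{2\eta m})$, which proves (\ref{HS}). Notice that the coefficient $\frac12$ in (\ref{key}) is exactly what was needed.

\subsection{The two tori almost meet}

Return to $\CC^D$. Let $R_s$ apply $R_W$ to each block of the $s$th decomposition, and resample the remainder from $\gamma$. Draw $z$ from $\gamma$ and obtain $z'$ from it by $\cN$. Then obtain $x$ from $z$ by $R_1$, and $y$ from $z'$ by $R_2$.

For this pair the tori are close. We have $\E\|z-z'\|^2=2\eta D$. Only the resampled blocks and the remainder contribute to $\dist(z,\TT_1x)$, so
\[
\E\,\dist(z,\TT_1x)^2\le\frac{4D}{m}\int_{\Omega^c}\|\xi\|^2\,d\gamma(\xi)+\frac{\eta D}{2}\le\eta D
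\]
for large $m$. The same holds for $z'$ and $y$. Writing $p$ for the density of $(x,y)$ with respect to $\gamma\otimes\gamma$, we conclude that
\begin{equation}\label{planted}
\E_p\,\Delta\le(2+\sqrt2)\sqrt{\eta D}.
\end{equation}

The density $p$ is the kernel of $R_1\cN R_2$. Since the $R_s$ are projectors, $\int p^2=\tr(R_1\cN R_2\cN)$. Averaging over the two independent sets of bases gives
\[
\E\int p^2=\tr(\bar R_1\cN\bar R_2\cN)\le\prod_{s=1}^2\|\cN^{1/2}\bar R_s\,\cN^{1/2}\|_2\le e^{6\eta D}.
\]
In the last step we used (\ref{HS}) and the fact that $\cN$ is a tensor product over \emph{any} orthogonal decomposition. The remainder contributes a factor of 1.

By Markov's inequality, $\int p^2\le e^{7\eta D}$ with probability at least $1-e^{-\eta D}$. In that case, Jensen's inequality bounds the relative entropy by $\int p\log p\le7\eta D$.

The Gaussian transport inequality \cite{Tal}, in our normalization, says that the expectations of a 1-Lipschitz function under $p$ and under $\gamma\otimes\gamma$ differ by at most $(\int p\log p)^{1/2}$. Since $\Delta$ is $\sqrt2$-Lipschitz in the pair $(x,y)$, (\ref{planted}) gives
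\[
\E_{\gamma\otimes\gamma}\,\Delta\le(2+\sqrt2+\sqrt{14})\sqrt{\eta D}\le8\sqrt{\eta D}.
\]
Undoing the rescaling proves Lemma \ref{meet}.

\section{Weak wires and arbitrary microstates}

Two things separate Lemma \ref{meet} from our problem. The eigenvectors of $\bar H+\lambda G$ are not Haar distributed, and the states $\psi$ and $T$ are not random. We treat these in turn. Until section 4.4 we work in one shell $\CC^D$, with $D$ large, and $\bar H$ is any Hermitian matrix with spectrum in $[0,w)$. All constants are independent of $\bar H$.

\subsection{Neighboring eigenvectors can be rotated}

Fix $m$. Cut the real line into cells of length $D^{-1/2}$. In each cell, group the eigenvalues of $H_s$ into consecutive blocks $K$ of size $m$, leaving fewer than $m$ over. If $\|G_s\|\le3$, the total number left over is $O(\sqrt D)$.

Let $\PP$ be the law of $(H_1,H_2)$. Let $\QQ$ be the law obtained from it by rotating the eigenvectors in each block by an independent Haar unitary, keeping the eigenvalues fixed.

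\begin{lemma}\label{rotate}
For fixed $c>0$, an event of $\QQ$-probability at most $e^{-cD}$ has $\PP$-probability $O(D^{-1/2})$.
\end{lemma}

\begin{proof}
Consider one Hamiltonian, and condition on its eigenvalues $e_1<\dots<e_D$. Relative to Haar measure, its eigenvector matrix $U=(u_1,\dots,u_D)$ has density proportional to $e^{\varphi(U)}$, where
\[
\varphi(U)=\frac{D}{\lambda^2}\sum_ne_n\langle u_n|\bar H|u_n\rangle .
\]
Let $a_n\in[0,w]$ be the conditional mean of $\langle u_n|\bar H|u_n\rangle$. This sequence is nondecreasing. To see this, let $v=\langle u_{n+1}|\bar H|u_{n+1}\rangle-\langle u_n|\bar H|u_n\rangle$, and let $U'$ be $U$ with these two columns exchanged. Then $\varphi(U)-\varphi(U')$ has the same sign as $v$, while $a_{n+1}-a_n$ is a positive multiple of the Haar average of $v\,(e^{\varphi(U)}-e^{\varphi(U')})$.

Under $\QQ$, the weight $e^{\varphi(U)}$ is replaced by $\E_We^{\varphi(UW)}$, where $W$ is the block rotation. By Jensen's inequality, the conditional relative entropy is at most
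\[
\E\big[\varphi(U)-\varphi(UW)\big]=\frac{D}{\lambda^2}\sum_K\sum_{n\in K}(e_n-\bar e_K)\,a_n
\le\frac{m\sqrt D}{\lambda^2}\sum_K\Big(\max_Ka_n-\min_Ka_n\Big),
\]
where $\bar e_K$ is the mean eigenvalue in $K$. By monotonicity, the last sum is at most $w$. Including both Hamiltonians, $S(\PP\|\QQ)\le2mw\sqrt D/\lambda^2$. The lemma follows from the standard inequality $\PP({\cal E})\log(1/\QQ({\cal E}))\le S(\PP\|\QQ)+\log2$.
\end{proof}

\subsection{Fixed states can be replaced by random ones}

Let the bins have width $\delta=w/L$, projectors $P_b$ and ranks $D_b\ge2$. We say that a vector $\phi$ has \emph{profile} $\mu$ if $\|P_b\phi\|^2=\mu(b)$ for every $b$. Define
\[
F=\sum_b\sqrt{\mu(b)D/D_b}\;P_b,\qquad C=1+\max_{[0,w]}f .
\]
Then $\tr F^2=D$. From now on $x,y$ are independent Gaussian vectors with covariance $1/D$, so $Fx$ and $Fy$ have profile $\mu$ on average. We fix $0<\epsilon<1$ and suppose that
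\begin{equation}\label{bins}
\|F-f(\bar H)\|\le\epsilon,\qquad \delta\le\frac{\epsilon^2\lambda^2}{144\,C^2w}.
\end{equation}
In particular, $\|F\|\le C$. Write $H$ for the pair $(H_1,H_2)$.

\begin{lemma}\label{replace}
Let $\psi,T$ be fixed, where $T$ has profile $\mu$ and $\langle\psi|P_b|T\rangle=0$ for every $b$. Let $\Phi(H,\psi,\phi)$ be real and 1-Lipschitz in $\phi$. Suppose that $\Phi(WHW^\dagger,W\psi,W\phi)=\Phi(H,\psi,\phi)$ for all unitaries $W$ commuting with the $P_b$. Then
\[
\PP\Big(\big|\Phi(H,\psi,T)-\E_y\Phi(H,\psi,Fy)\big|>\epsilon\Big)\le2e^{-\epsilon^2D/(36C^2)}.
\]
\end{lemma}

\begin{proof}
Call this event ${\cal E}$. In each bin, choose a hyperplane that contains $P_bT$ and is orthogonal to $P_b\psi$. Let $y'$ be obtained by projecting each $P_by$ onto this hyperplane and rescaling it to squared norm $D_b/D$. The projection and the rescaling each contribute at most $1/D$ per bin to $\E\|y-y'\|^2$, which is therefore at most $2L/D$.

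A 1-Lipschitz function of $y$ exceeds its mean by $t$ with probability at most $e^{-Dt^2}$. Apply this with $t=\epsilon/3C$ to $\|y-y'\|$, which is the distance to a fixed set, and to $\pm\Phi(H,\psi,Fy)/C$. For every $H$ and large $D$, we obtain
\[
\PP_{y'}\Big(\big|\Phi(H,\psi,Fy')-\E_y\Phi(H,\psi,Fy)\big|>\epsilon\Big)\le3e^{-\epsilon^2D/(9C^2)}.
\]

Choose a unitary $W$ that takes $Fy'$ to $T$, preserves the bins, and acts in bin $b$ only on the span of $P_by'$ and $P_bT$. It fixes $\psi$ and preserves the law of $Fy$. The last event is then the event $WHW^\dagger\in{\cal E}$. By Fubini's theorem, there is one fixed such $W$ for which
\[
\PP(WHW^\dagger\in{\cal E})\le3e^{-\epsilon^2D/(9C^2)}.
\]

The law $\PP'$ of $WHW^\dagger$ differs from $\PP$ only in that each matrix has mean $W\bar HW^\dagger$. In each bin, $\bar H$ is within $\delta/2$ of a constant, so $W\bar HW^\dagger-\bar H$ has norm at most $\delta$ and rank at most four there. Thus $\|W\bar HW^\dagger-\bar H\|_2^2\le4w\delta$. A Gaussian integral gives $\int(d\PP/d\PP')^2\,d\PP'\le e^{8Dw\delta/\lambda^2}$. By Cauchy--Schwarz,
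\[
\PP({\cal E})\le\sqrt3\,\exp\Big(\frac{4Dw\delta}{\lambda^2}-\frac{\epsilon^2D}{18C^2}\Big),
\]
and (\ref{bins}) finishes the proof.
\end{proof}

\subsection{One energy shell}

Call a pair of unit vectors $(\psi,T)$ \emph{admissible} if $T$ has profile $\mu$ and $\langle\psi|P_b|T\rangle=0$ for every $b$.

\begin{lemma}\label{shell}
Assume (\ref{bins}). There is a $c>0$ such that, for any fixed list of at most $e^{cD}$ admissible pairs, the following hold with probability $1-O(D^{-1/2})$. Every pair on the list has $A_1\le\pi/4+4\epsilon$. Every pair in which $\psi$ also has profile $\mu$ has
\[
\Delta(\psi,T)\le12\ell\lambda+(C+6)\epsilon,\qquad A_1\ge\pi/4-2\epsilon .
\]
\end{lemma}

\begin{proof}
Take $\eta=\epsilon^2/64$ and $m\ge\max(m_0(\eta),4C^2/\epsilon^2)$. We work on the event $\|G_s\|\le3$. Each exceptional event below has probability exponentially small in $D$ under either $\PP$ or $\QQ$. For small $c$ this remains true after a union over the list, and we apply Lemma \ref{rotate} after taking that union.

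\emph{Two wires.} Apply Lemma \ref{replace} to replace $T$ by $Fy$ in $\Delta(\psi,T)$. Apply it again to $\E_y\Delta(\psi,Fy)$, with the spectator vector set to zero, to replace $\psi$ by $Fx$. This gives
\[
\Delta(\psi,T)\le\E\,\Delta(Fx,Fy)+2\epsilon .
\]
Every $U_s\in\TT_s$ commutes with $f(H_s)$, so (\ref{ell}) and (\ref{bins}) imply $\|[U_s,F]\|\le2(\epsilon+3\ell\lambda)$. Therefore
\[
\Delta(Fx,Fy)\le C\Delta(x,y)+4(\epsilon+3\ell\lambda)\|x\| .
\]
Under $\QQ$, conditionally on the eigenvalues and the block subspaces, Lemma \ref{meet} applies. Hence $\E\,\Delta(x,y)\le\epsilon$ outside an exceptional event, and the bound follows.

\emph{One wire, lower bound.} The same two replacements put $A_1(\psi,T)$ within $2\epsilon$ of $\E A_1(Fx,Fy)$. A complex Gaussian of unit variance has mean modulus $\sqrt\pi/2$, so
\[
\E A_1(Fx,Fy)=\frac{\pi}{4}\sum_n\frac{\|Fu_n\|^2}{D}=\frac{\pi}{4}.
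\]

\emph{One wire, upper bound.} Now $\psi$ has an arbitrary profile. Let $\Pi_K$ be the block projectors of $H_1$. Let ${\cal C}$ be the set of vectors in the span of the blocks with $\|\Pi_K\phi\|\le C\sqrt{m/D}$ for every $K$. Define
\[
\Phi(H,\psi,\phi)=\sum_K|\langle\psi|\Pi_K|\phi\rangle|+\dist(\phi,{\cal C}).
\]
For $\phi=Fy$, the sum has mean at most $C\sum_K\|\Pi_K\psi\|/\sqrt D\le C/\sqrt m$. Each $\|\Pi_KFy\|$ has mean at most $C\sqrt{m/D}$, and variance at most $C^2/2D$ by the Gaussian Poincar\'e inequality. So $\E\,\dist(Fy,{\cal C})^2\le C^2/2m+o(1)$, and $\E_y\Phi\le2C/\sqrt m\le\epsilon$. Lemma \ref{replace}, applied to $\Phi/2$, gives $\Phi(H,\psi,T)\le3\epsilon$.

The point $T'$ of ${\cal C}$ nearest to $T$ is obtained by shrinking each $\Pi_KT$ as needed and dropping the remainder. We have
\[
A_1\le\dist(T,{\cal C})+\sum_KZ_K,\qquad Z_K=\sum_{n\in K}|\langle u_n|\psi\rangle|\,|\langle u_n|T'\rangle| .
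\]
Under $\QQ$, given the eigenvalues and the block subspaces, the $Z_K$ are independent and lie in $[0,C\sqrt{m/D}\,\|\Pi_K\psi\|]$. For Haar-random $W\in U(m)$, the Dirichlet integral gives $\E\sum_n|W_{n1}||W_{n2}|=\Gamma(3/2)^2=\pi/4$. Splitting $\Pi_KT'$ into parts orthogonal and parallel to $\Pi_K\psi$, we get
\[
\E Z_K\le\frac{\pi}{4}\|\Pi_K\psi\|\,\|\Pi_KT\|+|\langle\psi|\Pi_K|T\rangle| .
\]
By Hoeffding's inequality, $A_1\le\pi/4+\Phi(H,\psi,T)+\epsilon$ except with $\QQ$-probability at most $e^{-2\epsilon^2D/(C^2m)}$.
\end{proof}

\subsection{All microstates at once}

We now prove the theorem. It is enough to do so with errors $O(\epsilon)$, with constants independent of $L$. Choose $L$ large enough that $\ell\delta\le\epsilon/2$ and the second condition in (\ref{bins}) holds. By assumption (ii), the first condition then holds in every shell of $J$ for large $S$. Shells outside $J$ contribute $o(1)$ to $A_s$ and $\cB$. Write $P_J=\sum_{j\in J}P_j$ and $r=\lfloor e^{\alpha S/2}\rfloor$.

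First we reduce to a finite list of states. Let $\Pi$ project both CFTs onto energies at most $E_*$. The range of $1-\Pi$ has $H_0>E_*$. The Davis--Kahan theorem \cite{DK} bounds $\|P_J(1-\Pi)\|$ by $\|V\|$ divided by the gap between $J$ and $E_*$, which is $o(1)$.

Regard a two-CFT state as a matrix. Then $\Pi\psi=XY^\dagger$, where $X$ and $Y$ are $k\times r$ matrices with $\|X\|\le1$ and $\|Y\|_2\le1$. Each of these unit balls has an $\epsilon$-net of size $(3/\epsilon)^{2kr}$. So there is a list of $e^{O(kr)}$ allowed states such that every allowed $P_J\psi$ is within $O(\epsilon)$ of the projection of one of them. By assumption (i), $kr\le e^{-\alpha S/2}D_j$, so the list is short enough for Lemma \ref{shell}. This is where we use the fact that evaporation increases entropy. Since $A_s$, $\cB$ and $\zeta_L$ are Lipschitz, it suffices to treat the states on the list.

Next we show that these states are nearly orthogonal to $T$ in each bin:
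\begin{equation}\label{orth}
\sum_{j\in J}\sum_b|\langle\psi|P_{jb}|T\rangle|\to0\qquad\text{uniformly in }\psi .
\end{equation}
The largest Schmidt coefficient of a state is its operator norm as a matrix. It is preserved by $e^{iH_0t}$ and is not increased by ${\cal O}_a\otimes{\cal O}'_a$. The Dyson series thus bounds it by $e^{g|t|-\alpha S}$ for $e^{i\bar Ht}T$. Since $\psi$ has trace norm at most $\sqrt r$,
\[
|\langle\psi|e^{i\bar Ht}|T\rangle|\le\sqrt r\,e^{g|t|-\alpha S}.
\]

The sum in (\ref{orth}) equals $\langle\psi|u(\bar H)|T\rangle$, where $u$ is a constant phase on each bin of $J$ and vanishes elsewhere. Let $u_\tau$ be the convolution of $u$ with the Fej\'er kernel whose Fourier transform is supported in $|t|\le\tau$. For fixed $\tau$,
\[
|\langle\psi|u_\tau(\bar H)|T\rangle|\le\tau w|J|\sqrt r\,e^{g\tau-\alpha S}\to0 .
\]
We have $|u-u_\tau|\le2$ everywhere, and $|u-u_\tau|=O(1/\tau\kappa)$ at distance more than $\kappa$ from the bin edges. By (ii), applied to finer bins, the weight of $T$ within $\kappa$ of the edges vanishes as $S\to\infty$ and then $\kappa\to0$. Taking $S\to\infty$, $\tau\to\infty$ and $\kappa\to0$ in this order proves (\ref{orth}).

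Finally we make the pairs admissible. In each bin, remove from the shorter of $P_{jb}\psi$ and $P_{jb}T$ its component along the longer. The squared length removed is at most $|\langle\psi|P_{jb}|T\rangle|$, so both states move by $o(1)$. Then rescale the bin components of $T$ to have norms $\sqrt{\mu(b)}\,\|P_jT\|$. If a component vanishes, use any direction orthogonal to the other state. This moves $T$ by $\zeta_L(T)+o(1)=o(1)$. For the lower bounds, rescale $\psi$ in the same way, which moves it by at most $\zeta_L(\psi)+o(1)$.

After normalization in each shell, Lemma \ref{shell} applies. By (\ref{tori}), its bound on $\Delta$ gives $A_2\ge1-72\ell^2\lambda^2-O(\epsilon)$. Summing over shells as in (\ref{add}), with weights $\|P_j\psi\|\,\|P_jT\|$, gives (\ref{two}) and (\ref{one}). The total probability of failure is $\sum_{j\in J}O(D_j^{-1/2})\le e^{-\alpha S/2+o(S)}$. This proves the theorem.

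\section{Discussion}

In the experiment of \cite{VR} with a generic wire, tuning the microstate gains nothing beyond matching its energy distribution. One wire conserves the moduli of all the energy amplitudes, and these keep every product state a finite distance from the thermofield double. One change of wire removes this obstruction, and the bound set by energy conservation is then attained.

Some tuning must remain. A fixed unitary cannot take two orthogonal microstates to the same final state, so the durations have to depend on $\psi_0$. They are also very long. Take $V=0$ and choose the vectors $\chi_{jb}$ of section 2.2 at random, from spaces of dimension at least $k_0=e^{S-o(S)}$. By concentration of measure, the overlap of $\psi_0\otimes|0\rangle$ with a given unit vector exceeds $1/2$ with probability $O(e^{-ck_0})$. With durations at most $t$, the backward evolutions of $T$ are covered to any fixed accuracy by a number of vectors polynomial in $t$ and $S$. Most microstates therefore need $\log t$ to be at least of order $k_0$.

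Our result thus concerns what is possible, as does that of \cite{VR}. It does not say what an observer sees after an untuned time, which is the question about typical two-CFT states studied in \cite{MP,MSS}. Also, our random term is nonlocal and breaks all symmetries, including time reversal. Its strength may be any fixed positive number, but we have not proved anything for a strictly local wire.

\subsection*{On other routes to a smooth horizon}

The cooling protocol of \cite{MM} is much faster than ours, and it does not need to know the initial state. It can do this because a bath carries that information away, and because the coupling is chosen to have a wormhole as its ground state. There are also arguments that a perturbation, or evaporation itself, makes the horizon transparent or allows the interior to be reconstructed \cite{Suss,Yoshida,Pen}. These depend on a proposal for the bulk dual of a complicated state. The only bulk dual we use is that of (\ref{TFD}).

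\subsection*{Comments on quantum control}

It is well known that almost any two Hamiltonians generate all unitaries \cite{Lloyd}, but the standard constructions use a number of switches that grows with the dimension. Recent work shows that a few quenches can reproduce finitely many moments of the Haar measure \cite{ZLS,ZZS}. For fixed Hamiltonians and random durations, three stages give a unitary design and two do not \cite{ZZS}. Such moments do not determine whether a prescribed state can be approached, and our theorem shows that two stages suffice for this purpose.

There is also a topological relative of Lemma \ref{meet}. If all the moduli are equal, the tori belonging to any two bases intersect exactly. This result from symplectic topology is the basis of \cite{IW}. It does not cover the unequal moduli produced by a generic Hamiltonian, for which we used the inequality (\ref{key}) instead. We do not know whether these tori intersect exactly at finite $D$.

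\end{document}
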